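\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the complete intersection problem for $r$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of $k$-subsets of $[n]$ is $r$-wise $t$-intersecting if any $r$ of its members share at least $t$ elements. A conjecture going back to Frankl says that one of the families $\{A:|A\cap[t+ri]|\ge t+(r-1)i\}$ is always a largest such family. For $r=2$ this is the Complete Intersection Theorem of Ahlswede and Khachatrian. The problem is nontrivial when $s=(r-1)n-rk+t$ is positive, and the extreme case $s=1$ is the Erd\H{o}s Matching Conjecture.

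For every $r\ge3$ and $\zeta>0$, we prove the conjecture and determine the extremal families whenever $\max\{s,t\}\ge\zeta n$ and $\min\{s,t\}\ge C(r,\zeta)$. This includes all $k\le(\frac{r-1}{r}-\zeta)n$ once $t\ge t_0(r,\zeta)$. We also prove the conjecture for every $t\ge1$ when $n\ge k+C(r)(k-t)$.

The proof reduces the problem to an inequality for random walks in a window of bounded length, and passes from stability to the exact result by entropy contraction.
\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and we use $\binom{V}{k}$ and $\mathcal P(V)$ for the families of $k$-subsets and of all subsets of a set $V$. A family is \emph{$r$-wise $t$-intersecting} if any $r$ of its members, not necessarily distinct, have at least $t$ common elements.

The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} finds the largest such subfamily of $\binom{[n]}{k}$ when $r=2$ and $t=1$. Frankl extended it to all $r$.

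\begin{thm}[Frankl \cite{F76}]\label{thm:frankl}
If $k\le\frac{r-1}{r}n$, then an $r$-wise $1$-intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

Theorems of this kind are the extremal input of the junta method. Lifshitz \cite{Lif} reduced the cluster and simplex-cluster problems, for $k$ linear in $n$, to Theorem \ref{thm:frankl} and its stability version. The conjectures that motivated his paper have since been proved in full \cite{Cur,Huang,WF}. When $r\ge3$ and $t\ge2$, however, the analogue of Theorem \ref{thm:frankl} has itself been missing for most parameters. It is the subject of this paper.

\subsection{The complete intersection problem}

Let $1\le t\le k\le n$ and put
\[
s=(r-1)n-rk+t.
\]
If $s\le0$, then all of $\binom{[n]}{k}$ is $r$-wise $t$-intersecting, so \emph{we always assume that $s\ge1$}.

\begin{defn}
For $0\le i\le\frac{k-t}{r-1}$, let
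\[
\F_i=\left\{A\in\binom{[n]}{k}:\ |A\cap[t+ri]|\ge t+(r-1)i\right\}.
\]
A \emph{Frankl family} is the image of some $\F_i$ under a permutation of $[n]$. We write $M=M(n,k,r,t)=\max_i|\F_i|$.
\end{defn}

Frankl families are $r$-wise $t$-intersecting. The following conjecture goes back to Frankl's work in the 1970s; see \cite{F78} for $r=2$, \cite{F79} for the non-uniform version, and the survey \cite{FT16}. Frankl and Kupavskii \cite{FK} study it in the language of complements.

\begin{conjecture}\label{conj}
Every $r$-wise $t$-intersecting family $\F\subseteq\binom{[n]}{k}$ satisfies $|\F|\le M(n,k,r,t)$.
\end{conjecture}

For $r=2$, Frankl \cite{F78} and Wilson \cite{Wil} found the range in which $\F_0$ is extremal, and Ahlswede and Khachatrian \cite{AK} proved the whole conjecture in 1997. For $r\ge3$, work has concentrated on the two ends of the list of Frankl families.

\begin{enumerate}
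\item Frankl and Tokushige \cite{FT05} and Tokushige \cite{Tok} gave ranges in which the first family $\F_0$ is extremal. Frankl and Wang \cite{FW1} obtained ranges of the form $n\ge k+C_rt^{1/(r-1)}(k-t)$, and in 2026 they found the exact range for $r=3$ and large $t$ \cite{FW2}.
\item Frankl and Kupavskii \cite{FK} showed that the last family is extremal when $n$ is sufficiently large compared with $n-k$.
\item For $s=1$ the condition says that no $r$ complements of members are pairwise disjoint. This is the problem of the Erd\H{o}s Matching Conjecture \cite{Erd}, where the first and the last family compete. Chi, Sun and Wang \cite{CSW} recently solved it when $r$ is large in terms of $n-k$.
\end{enumerate}

For typical parameters, for instance when $k$ and $t$ are both proportional to $n$, the largest Frankl family is far from both ends of the list. Our main theorem settles the conjecture for these parameters.

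\begin{thm}\label{thm:main}
For every $r\ge3$ and $\zeta>0$ there is a constant $C$ with the following property. Suppose that
\[
\max\{s,t\}\ge\zeta n\qquad\text{and}\qquad\min\{s,t\}\ge C.
\]
Then every $r$-wise $t$-intersecting family $\F\subseteq\binom{[n]}{k}$ satisfies $|\F|\le M(n,k,r,t)$, and equality holds only for Frankl families.

In particular, this is so whenever $k\le\left(\frac{r-1}{r}-\zeta\right)n$ and $t\ge t_0(r,\zeta)$.
\end{thm}

Thus, for each fixed $r$, Conjecture \ref{conj} is true for all but $o(n^2)$ of the pairs $(k,t)$. In the sparse ranges we need no lower bound on $s$ or $t$.

\begin{thm}\label{thm:sparse}
For every $r\ge3$ there is a constant $C$ such that the conclusion of Theorem \ref{thm:main} holds whenever $n\ge k+C(k-t)$ or $n\ge C(n-t)$.
\end{thm}

The constant in Theorem \ref{thm:sparse} does not depend on $t$, so this theorem also goes beyond the range in which $\F_0$ is extremal. We do not prove Conjecture \ref{conj} in full; the remaining cases are described in Section \ref{sec:open}.

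\subsection{Biased measures and clusters}

Let $\mu_p$ be the law of a random set that contains each element independently with probability $p$. Theorem \ref{thm:main} solves the biased problem for every $p$ below the critical value $\frac{r-1}{r}$, once $t$ is large.

\begin{cor}\label{cor:biased}
Let $r\ge3$, $0<p<\frac{r-1}{r}$ and $t\ge t_0(r,p)$. Every $r$-wise $t$-intersecting family $\G$ of subsets of a finite set satisfies
\[
\mu_p(\G)\le\max_{i\ge0}\ \Pr\left[\mathrm{Bin}(t+ri,p)\ge t+(r-1)i\right].
\]
\end{cor}

It can also replace Theorem \ref{thm:frankl} in Lifshitz's argument. This gives an asymptotic $t$-intersecting form of his cluster theorem.

\begin{cor}\label{cor:cluster}
Fix $r\ge3$, $\zeta>0$ and $t\ge t_0(r,\zeta)$, and let $\zeta n\le k\le(\frac{r-1}{r}-\zeta)n$. Suppose that any $r$ members of $\F\subseteq\binom{[n]}{k}$ whose union has size at most $(\frac{r}{r-1}+\zeta)k$ share at least $t$ elements. Then $|\F|\le(1+o(1))M(n,k,r,t)$ as $n\to\infty$.
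\end{cor}

\subsection{The proof method}

We keep the outline of the junta method \cite{DF,EKL,KL,Lif}: approximate by a bounded object, solve the bounded problem, and bootstrap. Approximation by juntas is not available here, since the extremal families may have exponentially small density and may depend on linearly many coordinates. Our bounded object comes instead from shifting and Frankl's random walk method \cite{F78,F87}.

\section{Walks and proof sketch}

It is convenient to work with complements. Put $h=n-k$ and $u=n-t$, so that $u=rh-s$. Call $\D\subseteq\binom{[n]}{h}$ \emph{admissible} if the union of any $r$ of its members has size at most $u$. Let
\[
J=\left\{j\in\mathbb Z:\tfrac{s}{r-1}\le j\le h\right\},\qquad l_j=rj-s,\qquad
\A_j=\left\{D\in\tbinom{[n]}{h}:|D\cap[l_j]|\ge j\right\}.
\]
Up to a permutation of $[n]$, the family $\A_j$ with $j\in J$ consists of the complements of the members of $\F_{h-j}$. Hence $M=\max_{j\in J}|\A_j|$.

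The \emph{shift} $S_{xy}$ replaces $y$ by $x$ in each member of $\D$ that contains $y$ but not $x$, unless the resulting set is already in $\D$. Shifts preserve size and admissibility. Finitely many shifts turn $\D$ into a \emph{shifted} family, one that is closed under replacing an element by a smaller one; see \cite{F87}.

The \emph{walk} of an $h$-set $D$ is
\[
x_D(l)=r|D\cap[l]|-l-s\qquad(0\le l\le n).
\]
It goes from $-s$ to $-t$ with steps $r-1$ and $-1$, and $D\in\A_j$ exactly when $x_D(l_j)\ge0$. Moreover,
\begin{equation}\label{eq:hit}
x_D(l)\ge0\ \text{ and }\ l_{j-1}<l\le l_j\quad\Longrightarrow\quad j\in J\ \text{ and }\ D\in\A_j,
\end{equation}
because the hypothesis gives $|D\cap[l]|\ge j$. The next lemma is due to Frankl \cite{F87}.

\begin{lem}\label{lem:walk}
If $\D$ is shifted and admissible and $D_1,\ldots,D_r\in\D$, then $\sum_ix_{D_i}(l)\ge0$ for some $l$. Equivalently, $\sum_i|D_i\cap[l]|\ge l+s$ for some $l$.
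\end{lem}

\begin{proof}
Take a counterexample with the least total sum of elements, and let $y$ be the first element in none of the sets. Suppose that some $z>y$ lies in two of the sets, and take the least such $z$. Then $\sum_i|D_i\cap[l]|\le l+s-2$ for $y\le l<z$. Replacing $z$ by $y$ in one set gives a smaller counterexample. So there is no such $z$, and the union has size $y-1+rh-\sum_i|D_i\cap[y-1]|\ge u+1$, a contradiction.
\end{proof}

In particular, the walk of every $D\in\D$ is nonnegative somewhere. It vanishes at the last such point, which therefore equals $l_j$ for some $j\in J$. We call this $j$ the \emph{index} of $D$.

Suppose now that $\D$ is shifted and admissible, and that $|\D|\ge M$. The proof has three ingredients.
\begin{itemize}
\item \textbf{Ingredient 1: Localization.} A typical walk that reaches zero climbs to a peak and then falls away. By Lemma \ref{lem:walk}, two such members of $\D$ have nearby peaks. So almost all walks of $\D$ are negative outside one window of bounded length.
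\item \textbf{Ingredient 2: The window problem.} Inside the window the counting measure has a simple limit. A greedy partition argument solves the limiting problem, with stability. It follows that $\D$ is close to some $\A_m$.
\item \textbf{Ingredient 3: Bootstrapping.} If $\D$ misses an $\eta$-fraction of $\A_m$, then entropy contraction shows that it has only $O(\eta^{1+c})M$ members outside $\A_m$. Hence $\D=\A_m$.
\end{itemize}

\subsection{Notations}

The integer $r\ge3$ is fixed, and intervals are intervals of integers. For $j\in J$ let
\[
\N_j=\{D:x_D(l_j)=0\},\quad N_j=|\N_j|=\binom{l_j}{j}\binom{n-l_j}{h-j},\quad a_j=\frac{j}{l_j},\quad b_j=\frac{h-j}{n-l_j}.
\]
Thus $a_j$ and $b_j$ are the densities of a member of $\N_j$ to the left and to the right of $l_j$. We have
\begin{equation}\label{eq:drift}
ra_j-1=\frac{s}{l_j},\qquad 1-rb_j=\frac{t}{n-l_j},
\end{equation}
so $b_j<\frac1r<a_j$, and both densities decrease with $j$. We put $\phi(x)=x(1-x)^{r-1}$ and
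\[
\Theta=\frac{k-t}{(r-1)(n-k)}\cdot\frac{n-t}{n}=\left(1-\frac{s}{(r-1)h}\right)\left(1-\frac tn\right).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Counting walks that reach zero}

\begin{lem}\label{lem:levels}
For $j,j'\in J$ we have $\frac{1-a_j}{a_j}\cdot\frac{b_{j'}}{1-b_{j'}}\le\Theta$. For every integer $z\ge0$, at most $\Theta^z|\A_j|$ sets satisfy $x_D(l_j)\ge rz$. In particular, $N_j\ge(1-\Theta)|\A_j|$.
\end{lem}

\begin{proof}
The first factor is $r-1-\frac sj\le\frac{u-h}{h}$. With $i=h-j'\le\frac ur$, the second is $\frac{i}{t+(r-1)i}\le\frac{u}{(r-1)n}$. The product of these two bounds is $\Theta$.

There are $\binom{l_j}{j+z}\binom{n-l_j}{h-j-z}$ sets with $x_D(l_j)=rz$. Increasing $z\ge0$ by one multiplies this number by at most $\frac{1-a_j}{a_j}\cdot\frac{b_j}{1-b_j}\le\Theta$.
\end{proof}

\begin{defn}
Let $0<\gamma<1$. An index $j\in J$ is \emph{$\gamma$-good} if
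\begin{enumerate}
\item $s\ge\gamma l_j$ and $t\ge\gamma(n-l_j)$;
\item $s\ge8r^2$ unless $j=\min J$, and $t\ge2r$ unless $j=h$.
\end{enumerate}
The \emph{defect} at $j$ of a set $D\in\N_j$ is $\max_l\left(x_D(l)+\frac\gamma2|l-l_j|\right)$.
\end{defn}

\begin{lem}\label{lem:good}
Let $j$ be $\gamma$-good and let $\boldsymbol D$ be uniform in $\N_j$.
\begin{enumerate}
\item With probability at least $\gamma^2/r$ we have $x_{\boldsymbol D}(l)<0$ for all $l\ne l_j$.
\item The defect of $\boldsymbol D$ at $j$ is at least $w$ with probability at most $Ce^{-cw}$, where $c$ and $C$ depend only on $r$ and $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the cycle lemma: if a sequence has terms at most $R$ and sum $T>0$, then at least $T/R$ of its cyclic shifts have all partial sums positive. To see this, extend the sequence periodically and consider the times at which the partial sum is less than all later ones. From one such time to the next, the partial sum grows by at most $R$.

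Apply the cycle lemma to the increments of $-x_{\boldsymbol D}$, read away from $l_j$. The required probability is at least $t/(n-l_j)$ on the right and at least $s/((r-1)l_j)$ on the left, and the two sides are independent.

(2) If $|l-l_j|=y\ge1$, then $\E x_{\boldsymbol D}(l)\le-\gamma y$ by (\ref{eq:drift}). For $w>0$, Hoeffding's inequality for sampling without replacement \cite{Hoe} gives
\[
\Pr\left[x_{\boldsymbol D}(l)\ge w-\tfrac\gamma2y\right]\le\exp\left(-\frac{2(w+\gamma y/2)^2}{r^2y}\right)\le\exp\left(-\frac{2\gamma w+\gamma^2y/2}{r^2}\right).
\]
Now sum over $l$.
\end{proof}

Both main theorems will be proved by contradiction, along a sequence of triples $(n,k,t)$. Call such a sequence \emph{subcritical} if
\[
\Theta\to0,\qquad\text{or}\qquad\limsup\Theta<1\ \text{ and }\ s,t\to\infty.
\]
All limits and $o(\cdot)$ terms below refer to this sequence.

\begin{lem}\label{lem:seq}
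Every subcritical sequence has a subsequence for which there are $\gamma>0$ and sets $J^*\subseteq J$ of $\gamma$-good indices with $\sum_{j\in J\setminus J^*}N_j=o(M)$, such that one of the following holds uniformly for $j\in J^*$.
\begin{enumerate}
\item[(I)] We have $a_j\to a$ and $b_j\to b$, where $0<b<\frac1r<a<1$ and $\phi(a)=\phi(b)$. Moreover $s,t\to\infty$, and every integer at a bounded distance from $J^*$ is eventually a $\gamma$-good index.
\item[(II)] We have $b_j\to0$, and we have $a_j\to1$ unless $j=\min J$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j,j+1\in J$, then $N_{j+1}/N_j=\pi'_j/\pi_{j+1}$, where, in terms of falling factorials,
\[
\pi_j=\frac{j\,(l_j-j)_{r-1}}{(l_j)_r},\qquad \pi'_j=\frac{(h-j)\,(n-l_j-h+j)_{r-1}}{(n-l_j)_r}.
\]
Pass to a subsequence on which $\Theta$ converges.

\textbf{The limit of $\Theta$ is positive.} Then $s,t\to\infty$ and $u-h\ge cn$. Since $l_j\ge\frac{s}{r-1}$ and $n-l_j\ge t$, consecutive values of $a_j$, and of $b_j$, differ by $o(1)$. For the same reason, $\pi_{j+1}=\phi(a_j)+o(1)$ and $\pi'_j=\phi(b_j)+o(1)$, uniformly in $j$.

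The function $\phi$ increases on $[0,\frac1r]$ and decreases on $[\frac1r,1]$. So $\phi(a_j)$ increases with $j$, starting from $o(1)$, and $\phi(b_j)$ decreases to $0$. Hence $\phi(a_{j^*})-\phi(b_{j^*})\to0$ for a suitable $j^*\in J$. On a subsequence, $a_{j^*}\to a$ and $b_{j^*}\to b$, with $\phi(a)=\phi(b)$. The identity $(l_j-j)+(r-1)(h-j)=u-h$ rules out $(a,b)=(1,0)$. Lemma \ref{lem:levels} rules out $a=b$. Therefore $0<b<\frac1r<a<1$.

Fix $\sigma>0$. Over the indices with $|a_j-a|+|b_j-b|\ge\sigma$, the numbers $N_j$ decay geometrically as $j$ moves away from $j^*$, with ratio at most $1-c(\sigma)$. The number of steps needed for this deviation to grow from $\sigma$ to $2\sigma$ tends to infinity. So the indices with deviation at least $2\sigma$ contribute $o(M)$. Letting $\sigma\to0$ slowly, we obtain (I), with $\gamma=\frac12\min\{ra-1,1-rb\}$.

\textbf{The limit of $\Theta$ is zero.} Choose $\sigma\to0$ with $\Theta/\sigma^r\to0$. Let $J^*$ consist of the indices $j$ such that $b_j\le\sigma$, and such that $1-a_j\le\sigma$ or $j=\min J$. For $j>\min J$ and for $j<h$, respectively,
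\[
r^{-r}(1-a_j)^{r-1}\le\pi_j\le1-a_j,\qquad r^{-r}b_j\le\pi'_j\le b_j.
\]
Also $(1-a_j)b_{j'}\le\Theta$ for all $j,j'\in J$, by Lemma \ref{lem:levels}. Consequently $N_j\le r^r\sigma^{-r}\Theta N_{j-1}$ if $j>\min J$ and $1-a_j>\sigma$, while $N_j\le r^r\sigma^{-2}\Theta N_{j+1}$ if $b_j>\sigma$. Summing two geometric series gives $\sum_{j\notin J^*}N_j=o(M)$.

It remains to see that each $j\in J^*$ is eventually $\frac1r$-good. The first condition follows from (\ref{eq:drift}) and the bound $l_{\min J}\le rs$. If $j<h$, then $\frac1{t+r}\le b_j\le\sigma$, so $t$ is large. If $j>\min J$, then $\frac{r-1}{l_j}\le1-a_j\le\sigma$, so $l_j$ is large, and hence so is $s$.
\end{proof}

\section{Proof of the stability result}

The aim of this section is the following approximate form of the main theorems.

\begin{prop}\label{prop:stab}
Take a sequence and a constant $\gamma$ as in the conclusion of Lemma \ref{lem:seq}. For each term, let $\D$ be shifted and admissible with $|\D|\ge M$. Then for every $\epsilon>0$ there is eventually a $\gamma$-good index $m$ with $|\D\setminus\A_m|\le\epsilon M$.
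\end{prop}

\subsection{Almost all walks are negative outside one window}

\begin{lem}\label{lem:local}
In the setting of Proposition \ref{prop:stab} there is eventually an index $m_0\in J^*$ with the following property. For a positive integer $K$, let $\D^K$ consist of the $D\in\D$ whose index lies in $J^*$ and which satisfy $x_D(l)<0$ whenever $|l-l_{m_0}|\ge rK$. Then
\[
|\D\setminus\D^K|\le\left(Ce^{-cK}+o(1)\right)M,
\]
where $c$ and $C$ depend only on $r$ and $\gamma$.
\end{lem}

\begin{proof}
Discard the $o(M)$ members whose index is not in $J^*$. By the defect of a remaining member we mean its defect at its index. Let $D$ and $D'$ have indices $j$ and $j'$ and defects at most $w$. Applying Lemma \ref{lem:walk} to $D,D',\ldots,D'$ gives $rw-\frac\gamma2|l_j-l_{j'}|\ge0$, that is, $|j-j'|\le2w/\gamma$.

Let $m_0$ be the index of a member of least defect. Members with defect in $[w,w+1)$ have indices within $2(w+1)/\gamma$ of $m_0$. By Lemma \ref{lem:good} there are at most $C(w+1)e^{-cw}M$ of them. So all but $Ce^{-cK}M$ members have defect at most $\gamma K/4$. Such a member has index within $K/2$ of $m_0$. At distance at least $rK$ from $l_{m_0}$, its walk is therefore at most $\gamma K/4-\gamma rK/4<0$.
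\end{proof}

\subsection{The window problem}

Fix $0<b<a<1$ with $\phi(a)=\phi(b)$, and put $\theta=\frac{(1-a)b}{a(1-b)}\in(0,1)$. Then $1-a+a\theta=\frac{1-a}{1-b}$, and hence
\begin{equation}\label{eq:theta}
(1-a+a\theta)^r=\theta.
\end{equation}
Thus $\theta^{1/r}$ is the ruin probability familiar from Frankl's random walk bounds.

Let $W$ be a positive multiple of $r$. For $0\le L\le W$ and $\omega\subseteq[W]$, put
\[
\tau_L(\omega)=|\omega\cap(L,W]|-\frac{W-L}{r}.
\]
We write $\E$ for the expectation over $\boldsymbol\omega\sim\mu_a$. By (\ref{eq:theta}), $\E\theta^{\tau_L}=1$ for every $L$. The functions $\tau_L$ with $r\mid L$ will represent the Frankl families.

\begin{lem}\label{lem:window}
Let $\tau:\mathcal P([W])\to\mathbb Z$ satisfy the following conditions.
\begin{enumerate}
\item Adding an element to $\omega$ increases $\tau(\omega)$ by $0$ or $1$.
\item Replacing an element of $\omega$ by a smaller one does not increase $\tau(\omega)$.
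\item $\tau(\omega_1)+\cdots+\tau(\omega_r)\ge0$ for every partition of $[W]$ into $r$ possibly empty parts $\omega_i$.
\end{enumerate}
Then $\delta:=1-\E\theta^\tau\ge0$, and $\E|\theta^\tau-\theta^{\tau_L}|\le CW\delta$ for some multiple $L\in[0,W]$ of $r$. Here $C$ depends only on $r,a,b$.
\end{lem}

\begin{proof}
Write $g=\theta^\tau$. The function $y-(1-a+ay)^r$ is strictly concave on $[0,1]$ and vanishes at $\theta$ and at $1$. Hence
\begin{equation}\label{eq:concave}
y-(1-a+ay)^r\ge c\min\{y-\theta,1-y\}\qquad(\theta\le y\le1).
\end{equation}

\textbf{The inequality.} We build a partition one element at a time, in any prescribed order, using a potential in the spirit of Erd\H{o}s and Selfridge \cite{ES}. At each stage, let $v_i$ be the expected value of $g$ on the union of the current $i$th part with a $\mu_a$-random set of unassigned elements. Initially $\prod_iv_i=(\E g)^r$. At the end $\prod_iv_i\le1$, by (3).

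Let $v_i^1$ and $v_i^0$ be the new values of $v_i$ if the $i$th part does or does not receive the next element. By (1), the ratio $y_i=v_i^1/v_i^0$ lies in $[\theta,1]$, and $v_i=(1-a+ay_i)v_i^0$. Give the element to a part with the largest ratio, and call this ratio $y$. The product of the $v_i$ is multiplied by
\[
\frac{y}{\prod_i(1-a+ay_i)}\ge\frac{y}{(1-a+ay)^r}\ge1.
\]
Therefore $\E g\le1$.

\textbf{Stability.} We may assume that $W\delta$ is small, since $\E|\theta^\tau-\theta^{\tau_L}|\le2$ for every $L$. Run the process starting with the element $l$. In the first step, all the ratios equal
\[
y(l)=\frac{\E[g\mid l\in\boldsymbol\omega]}{\E[g\mid l\notin\boldsymbol\omega]}.
\]
So $(1-\delta)^ry(l)\le(1-a+ay(l))^r$. By (\ref{eq:concave}), $y(l)$ is within $C\delta$ of $1$ or of $\theta$. By (2), $y(l)$ is nonincreasing in $l$. Hence there is $L\in[0,W]$ such that $y(l)\ge1-C\delta$ for $l\le L$ and $y(l)\le\theta+C\delta$ for $l>L$.

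Let $f=\theta^{\tau-\tau_L}$, and let $\tilde\E$ be the expectation for the probability measure $\theta^{\tau_L}\mu_a$. This is the product measure with bias $a$ on $[L]$ and bias $b$ on $(L,W]$. We have $\tilde\E f=1-\delta$. By (1), $f$ is nonincreasing in each coordinate $l\le L$ and nondecreasing in each coordinate $l>L$. The ratio $\tilde\E[f\mid l\in\boldsymbol\omega]/\tilde\E[f\mid l\notin\boldsymbol\omega]$ equals $y(l)$ in the first case and $y(l)/\theta$ in the second.

It follows that averaging $f$ over any one coordinate changes it by at most $C\delta$ in the $L^1$-norm of $\tilde\E$. These averaging operators commute and are $L^1$-contractions. Applying all $W$ of them gives
\[
\E|\theta^\tau-\theta^{\tau_L}|=\tilde\E|f-1|\le CW\delta.
\]
If $r\nmid L$, then $\tau-\tau_L$ is always at distance at least $\frac1r$ from zero, so $|f-1|\ge c$ everywhere. This is impossible when $W\delta$ is small.
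\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}

Fix a large $K$, put $W=2rK$, and take $m_0$ and $\D^K$ from Lemma \ref{lem:local}. By the \emph{window} we mean the interval $[l_{m_0}-rK,l_{m_0}+rK]$. For any $r$ members of $\D^K$, the point given by Lemma \ref{lem:walk} lies in the window.

\textbf{Case (I).} Translate the window to $[0,W]$, and put $j=m_0+K$. The \emph{pattern} of an $h$-set $D$ is the pair $(\omega,z)$, where $\omega\subseteq[W]$ is the translate of $D\cap(l_j-W,l_j]$ and $z=x_D(l_j)/r\in\mathbb Z$. On the window, the walk of $D$ is
\[
x_{\omega,z}(l)=r\left(z-\tau_l(\omega)\right).
\]
The number of $h$-sets with a fixed pattern is
\begin{equation}\label{eq:pattern}
\binom{l_j-W}{j+z-|\omega|}\binom{n-l_j}{h-j-z}=(1+o(1))N_j\,\theta^z\mu_a(\omega).
\end{equation}
In particular $M\ge|\A_j|\ge(1-o(1))N_j/(1-\theta)$. Members of $\D^K$ have $-2K\le z<0$, so they have boundedly many patterns.

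Let $\tau(\omega)$ be the least integer $z$ such that $x_{\omega,z}\ge x_D$ throughout the window for some $D\in\D^K$. None of the following operations lowers $x_{\omega,z}$ at any point: deleting an element of $\omega$; adding an element to $\omega$ while increasing $z$ by one; moving an element of $\omega$ to the left. This gives conditions (1) and (2) of Lemma \ref{lem:window}. If $\omega_1,\ldots,\omega_r$ partition $[W]$, then $\sum_ix_{\omega_i,z_i}$ is the constant function $r\sum_iz_i$. So condition (3) follows from Lemma \ref{lem:walk}.

The pattern of a member of $\D^K$ satisfies $z\ge\tau(\omega)$. Summing (\ref{eq:pattern}) gives $|\D^K|\le(1+o(1))M\,\E\theta^\tau$. Since $|\D|\ge M$, we obtain $1-\E\theta^\tau\le Ce^{-cK}+o(1)$.

Take $L$ from Lemma \ref{lem:window} and put $m=m_0-K+L/r$. This index is eventually $\gamma$-good. A set lies outside $\A_m$ exactly when its pattern has $z<\tau_L(\omega)$. Summing (\ref{eq:pattern}) again, we get
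\[
|\D^K\setminus\A_m|\le(1+o(1))M\,\E|\theta^\tau-\theta^{\tau_L}|\le\left(CKe^{-cK}+o(1)\right)M.
\]
Here $c$ and $C$ do not depend on $K$. Together with Lemma \ref{lem:local}, this gives the proposition when $K$ is large enough.

\textbf{Case (II).} Call a member of $\D^K$ with index $j$ \emph{sharp} if it is disjoint from $(l_j,l_j+W]$ and, when $j>\min J$, contains $(l_j-W,l_j]$. At most $2K$ indices occur in $\D^K$. By (II), all but $o(M)$ members of $\D^K$ are sharp.

Suppose that $D$ and $D'$ are sharp and have indices $j<j'$. At points $l\le l_{j'}$ of the window we have $x_D(l)\le l_j-l$ and $x_{D'}(l)=-(r-1)(l_{j'}-l)$. Beyond $l_{j'}$ both walks are negative. So $x_D+(r-1)x_{D'}<0$ throughout the window, contrary to Lemma \ref{lem:walk}. Hence all sharp members have the same index $m\in J^*$, and $|\D\setminus\A_m|\le(Ce^{-cK}+o(1))M$. \qed

\section{The bootstrapping step: Proof of Theorems \ref{thm:main} and \ref{thm:sparse}}

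\subsection{Entropy contraction}

For a random element $\boldsymbol X$ of a finite set $\Omega$, write $I(\boldsymbol X)=\log|\Omega|-H(\boldsymbol X)$, where $H$ is the Shannon entropy. A Markov kernel between two finite sets is \emph{$\rho$-contracting} if its output $\boldsymbol Y$ satisfies $I(\boldsymbol Y)\le\rho I(\boldsymbol X)$ for every random input $\boldsymbol X$. The following facts are known; the first is a special case of a lemma of Cryan, Guo and Mousa \cite{CGM}.

\begin{lem}\label{lem:ent}
\begin{enumerate}
\item Passing from a set in $\binom Vv$ to a uniformly random subset of size $v'$ is $\frac{v'}{v}$-contracting. Passing to a uniformly random superset of size $v'$ is $\frac{|V|-v'}{|V|-v}$-contracting.
\item The product of two $\rho$-contracting kernels is $\rho$-contracting.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By complementation it suffices to treat subsets. List the input in a uniformly random order $\boldsymbol x_1,\ldots,\boldsymbol x_v$. Then $I(\{\boldsymbol x_1,\ldots,\boldsymbol x_{v'}\})=\sum_{i\le v'}\Delta_i$, where
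\[
\Delta_i=\log(|V|-i+1)-H(\boldsymbol x_i\mid\boldsymbol x_1,\ldots,\boldsymbol x_{i-1}).
\]
It is enough to show that $\Delta_i\le\Delta_{i+1}$, and by conditioning we may take $i=1$. Let $\nu$ be the common law of $\boldsymbol x_1$ and $\boldsymbol x_2$. Compare their joint law with $\nu\otimes\nu$ conditioned on distinct coordinates. Gibbs' inequality gives
\[
H(\boldsymbol x_1,\boldsymbol x_2)\le2H(\nu)+\log\Big(1-\sum_x\nu(x)^2\Big)\le2H(\nu)+\log\Big(1-\frac1{|V|}\Big),
\]
which is the required inequality.

(2) For inputs $\boldsymbol X_1,\boldsymbol X_2$ and outputs $\boldsymbol Y_1,\boldsymbol Y_2$, conditional independence gives $H(\boldsymbol Y_2\mid\boldsymbol Y_1)\ge H(\boldsymbol Y_2\mid\boldsymbol X_1)$. Hence $I(\boldsymbol Y_1,\boldsymbol Y_2)\le I(\boldsymbol Y_1)+I(\boldsymbol Y_2\mid\boldsymbol X_1)\le\rho I(\boldsymbol X_1,\boldsymbol X_2)$.
\end{proof}

\subsection{A Frankl family is the largest family in its neighborhood}

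\begin{prop}\label{prop:boot}
For every $\gamma\in(0,1)$ there is $\epsilon=\epsilon(r,\gamma)>0$ with the following property. Suppose that $\Theta\le1-\gamma$ and that $m$ is $\gamma$-good. If $\D$ is shifted and admissible, $|\D|\ge M$ and $|\D\setminus\A_m|\le\epsilon M$, then $\D=\A_m$.
\end{prop}

\begin{proof}
All constants depend only on $r$ and $\gamma$. Put $\eta=|\N_m\setminus\D|/N_m$. Since $|\D|\ge|\A_m|$,
\begin{equation}\label{eq:eta}
\eta N_m\le|\A_m\setminus\D|\le|\D\setminus\A_m|\le\epsilon M.
\end{equation}
We have $|\A_m|\ge M/2$, so $N_m\ge\gamma M/2$ by Lemma \ref{lem:levels}. Thus $\eta\le2\epsilon/\gamma$.

We sort the $h$-sets $X\notin\A_m$ into types. Let $\lambda$ be the last point before $l_m$ at which $x_X\ge0$, or $\lambda=0$ if there is none. Let $\lambda'$ be the first such point after $l_m$, or $\lambda'=n$ if there is none. The \emph{type} of $X$ is the triple $(\lambda,\lambda',X\cap(\lambda,\lambda'])$. Put $p=|X\cap[\lambda]|$ and $q=|X\cap[\lambda']|$. Since the steps of the walk are $-1$ and $r-1$, we have the following.
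\begin{itemize}
\item If $\lambda>0$, then $x_X(\lambda)=0$. So $\lambda=l_p$, where $p\in J$ and $p<m$.
\item If $\lambda'<n$, then $0\le x_X(\lambda')=l_q-\lambda'\le r-2$, and $m<q\le h$.
\end{itemize}
In particular the type determines $p$ and $q$. The sets of a given type correspond bijectively to the pairs
\[
(P,Q)=\left(X\cap[\lambda],\,X\cap(\lambda',n]\right)\in\binom{[\lambda]}{p}\times\binom{(\lambda',n]}{h-q}.
\]

\begin{claim}\label{claim}
Let $\kappa=\frac{\gamma}{2r}$. At most a $C\eta^{1+\kappa}$-fraction of the sets of any given type belong to $\D$.
\end{claim}

\begin{proof}
Let $\Omega=\binom{[\lambda]}{p-1}\times\binom{(\lambda',n]}{h-q+1}$, where a factor is replaced by $\{\varnothing\}$ if its ground set is empty. Call $D\in\N_m$ \emph{low} if $x_D<0$ on $[\lambda,\lambda']\setminus\{l_m\}$. A low set $D$ \emph{serves} the pair $(P',Q')\in\Omega$ if $D\cap[\lambda]\subseteq P'$ and $D\supseteq Q'$. Every low set serves some pair, because its walk is below that of $X$ at $\lambda$ if $\lambda>0$, and at $\lambda'$ if $\lambda'<n$. Let $\Z\subseteq\Omega$ consist of the pairs that are served by no low member of $\D$.

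Choose a uniformly random low set, and then a uniformly random pair that it serves. By symmetry this pair is uniform in $\Omega$. It can lie in $\Z$ only if the low set is not in $\D$. So Lemma \ref{lem:good}(1) gives
\begin{equation}\label{eq:Z}
|\Z|/|\Omega|\le r\eta/\gamma^2.
\end{equation}

\textbf{Choosing $r-1$ partners.} Given $(P,Q)$, we choose random pairs $(\boldsymbol P_i,\boldsymbol Q_i)\in\Omega$ for $i\in[r-1]$. The two sides are chosen independently, and there is nothing to choose on an empty side. Put $\rho=\frac{1}{(r-1)(1+\kappa)}$.

Suppose that $\lambda'<n$. Since $m$ is good and $m<q\le h$, we have $t\ge2r$ and $t\ge\gamma r(h-q+1)$. Therefore
\[
|(\lambda',n]\setminus Q|\ge t+(r-1)(h-q)\ge(1+\kappa)(r-1)(h-q+1).
\]
Let $\boldsymbol Q_1,\ldots,\boldsymbol Q_{r-1}$ be uniformly random pairwise disjoint $(h-q+1)$-subsets of $(\lambda',n]\setminus Q$. By Lemma \ref{lem:ent}, the kernel $Q\mapsto\boldsymbol Q_1$ is $\rho$-contracting.

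Suppose that $\lambda>0$. The set $[\lambda]\setminus P$ has size $e=(r-1)p-s$. Since $m$ is good and $m>\min J$, we have $s\ge8r^2$ and $s\ge\gamma e$. Put $e'=\lceil\frac e{r-1}\rceil=p-\lfloor\frac s{r-1}\rfloor\le p-1$. Cover $[\lambda]\setminus P$ by $r-1$ subsets of size $e'$, and apply a uniformly random permutation of $[\lambda]\setminus P$ to this cover. Enlarge the $i$th set to a uniformly random $(p-1)$-subset $\boldsymbol P_i$ of $[\lambda]$. If $e=0$, then $\boldsymbol P_1$ is uniform. If $e\ge1$, then by Lemma \ref{lem:ent} the kernel $P\mapsto\boldsymbol P_1$ contracts by the factor
\[
\frac{e'}{e}\cdot\frac{e+1}{\lambda-e'}\le\frac1{r-1}\cdot\frac{e+2r}{e+\lfloor s/(r-1)\rfloor}\le\rho.
\]
The last step uses $\lfloor s/(r-1)\rfloor\ge s/r\ge4r+\kappa e$.

Thus the kernel $(P,Q)\mapsto(\boldsymbol P_1,\boldsymbol Q_1)$ is $\rho$-contracting, and the $r-1$ pairs have the same law.

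\textbf{If $X\in\D$, then one of its partners lies in $\Z$.} Otherwise there are low sets $D_1,\ldots,D_{r-1}\in\D$ serving the respective pairs. Put $\Sigma(l)=|X\cap[l]|+\sum_i|D_i\cap[l]|$. We show that $\Sigma(l)<l+s$ for all $l$, contrary to Lemma \ref{lem:walk}. This is clear for $l=0$ and $l=n$. For $\lambda<l<\lambda'$ it holds because $x_X(l)<0$ and $x_{D_i}(l)\le0$. For $0<l\le\lambda$, the sets $P,\boldsymbol P_1,\ldots,\boldsymbol P_{r-1}$ cover $(l,\lambda]$, so
\[
\Sigma(l)\le rp-(r-1)-(\lambda-l)=l+s-(r-1).
\]
For $\lambda'\le l<n$, the disjoint sets $Q,\boldsymbol Q_1,\ldots,\boldsymbol Q_{r-1}$ have at least $r(h-q)+(r-1)-(l-\lambda')$ elements beyond $l$, so
\[
\Sigma(l)\le rq-(r-1)+l-\lambda'=l+s+(l_q-\lambda')-(r-1)<l+s.
\]

\textbf{The entropy estimate.} Suppose that a fraction $\xi>0$ of the sets of our type belong to $\D$. Feed a uniformly random one of them into the kernel. The output $\boldsymbol Y=(\boldsymbol P_1,\boldsymbol Q_1)$ lies in $\Z$ with probability at least $\frac1{r-1}$. In particular $\Z$ is nonempty. Conditioning on whether $\boldsymbol Y\in\Z$, we obtain
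\[
\frac1{r-1}\log\frac{|\Omega|}{|\Z|}-\log2\le I(\boldsymbol Y)\le\rho\log\frac1\xi.
\]
Hence $\xi\le(2^{r-1}|\Z|/|\Omega|)^{1+\kappa}$, and the claim follows from (\ref{eq:Z}).
\end{proof}

Let $y$ be a positive integer. Call $X\notin\A_m$ \emph{near} if $x_X(l)\ge0$ for some $l$ with $|l-l_m|\le ry$. This property depends only on the type of $X$. By (\ref{eq:hit}), each near set lies in some $\A_j$ with $0<|j-m|\le y$, so there are at most $2yM$ near sets. By Claim \ref{claim}, at most $Cy\eta^{1+\kappa}M$ of them belong to $\D$.

We now count the other members of $\D\setminus\A_m$. Since $\eta$ is small, the two parts of Lemma \ref{lem:good} give a set $D_0\in\D\cap\N_m$ with
\[
x_{D_0}(l)\le\min\left\{0,\ C-\tfrac\gamma2|l-l_m|\right\}\qquad\text{for all }l.
\]
Let $X\in\D\setminus\A_m$ be a set that is not near. Lemma \ref{lem:walk}, applied to $X,D_0,\ldots,D_0$, gives a point $l$ with $x_X(l)\ge\max\{0,\frac\gamma2|l-l_m|-C\}$. Necessarily $|l-l_m|>ry$. By (\ref{eq:hit}), some $j\in J$ with $|j-m|\ge y$ satisfies $x_X(l_j)\ge\max\{0,\frac\gamma2r|j-m|-C\}$. Summing the bound of Lemma \ref{lem:levels} over $j$, we find that there are at most $Ce^{-cy}M$ such sets. Altogether,
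\[
|\D\setminus\A_m|\le C\left(y\eta^{1+\kappa}+e^{-cy}\right)N_m.
\]
If $\eta>0$, take $y=\lceil\frac2c\log\frac1\eta\rceil$. For small $\epsilon$ the right side is then less than $\eta N_m$, contrary to (\ref{eq:eta}). So $\eta=0$. Letting $y\to\infty$ gives $\D\subseteq\A_m$, and hence $\D=\A_m$.
\end{proof}

\subsection{Undoing the shifts}

The equality case needs the analogue of a standard lemma for $r=2$; compare \cite{AK}.

\begin{lem}\label{lem:unshift}
If $\D$ is admissible and $S_{xy}(\D)$ is a copy of $\A_j$ for some $j\in J$, then so is $\D$.
\end{lem}

\begin{proof}
Write $S_{xy}(\D)=\{D:|D\cap Y|\ge j\}$, where $|Y|=l_j$. If this family is invariant under exchanging $x$ and $y$, then it equals $\D$. So we may assume that $x\in Y$ and $y\notin Y$. Let $\mathcal E$ consist of the $(h-1)$-sets $E$ that avoid $x,y$ and have $|E\cap Y|=j-1$. For each $E\in\mathcal E$, the family $\D$ contains exactly one of $E\cup\{x\}$ and $E\cup\{y\}$, and we color $E$ accordingly. On all other sets, $\D$ agrees with $S_{xy}(\D)$. It suffices to show that only one color occurs.

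Call $E,E'\in\mathcal E$ \emph{adjacent} if they are disjoint outside $Y$ and $|(E'\setminus E)\cap Y|\ge j-s$. Suppose that two adjacent sets have different colors. The corresponding members of $\D$ cover $x$, $y$ and all but at most $(r-2)j$ elements of $Y$. We choose $r-2$ further members of $\D$ covering the rest of $Y$. If $l_j>j$, we use sets that avoid $x,y$ and meet $Y$ in exactly $j$ elements. If $l_j=j$, we use members arising from $\mathcal E$. There are $t-1+r(h-j)$ elements outside $Y\cup\{y\}$, so all $r$ sets can be taken disjoint there. Their union has size $l_j+1+r(h-j)=u+1$, a contradiction.

Finally, let $E_1,E_2\in\mathcal E$ differ by one exchange of elements. At least $l_j-1-j\ge j-s$ elements of $Y\setminus\{x\}$ lie in neither set, and $j-s\le j-1$. As $r\ge3$, at least $h-j$ elements outside $Y\cup\{y\}$ also lie in neither set. So $E_1$ and $E_2$ have a common neighbor, and hence the same color. Such exchanges connect $\mathcal E$.
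\end{proof}

\subsection{Proofs of the results of the introduction}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sparse}]
The hypothesis of Theorem \ref{thm:main} implies $\Theta\le1-\zeta/r$, and that of Theorem \ref{thm:sparse} implies $\Theta\le1/C$. So if either theorem fails for every $C$, there is a subcritical sequence of counterexamples. Each term carries an admissible family of size at least $M$ that is not a copy of any $\A_j$. By Lemma \ref{lem:unshift}, we may take these families to be shifted.

Pass to the subsequence given by Lemma \ref{lem:seq}, and decrease $\gamma$ so that eventually $\Theta\le1-\gamma$. Take $\epsilon$ from Proposition \ref{prop:boot}. By Proposition \ref{prop:stab}, the hypotheses of Proposition \ref{prop:boot} eventually hold. The family then equals some $\A_m$, a contradiction.

For the last sentence of Theorem \ref{thm:main}, note that $k\le(\frac{r-1}{r}-\zeta)n$ gives $s\ge r\zeta n+t$.
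\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:biased}]
We use the usual limiting argument; see \cite{DS}. Let $\G\subseteq\mathcal P([j])$, put $k=\lfloor pn\rfloor$, and let $n\to\infty$. The family $\{A\in\binom{[n]}{k}:A\cap[j]\in\G\}$ is $r$-wise $t$-intersecting, and its density tends to $\mu_p(\G)$. For fixed $i$, the density of $\F_i$ tends to the $i$th binomial probability in the statement. By Hoeffding's inequality this density is at most $e^{-ci}$, uniformly in $n$. So the corollary follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
We follow Section 4 of \cite{Lif}. Put $l=\lceil(1+\zeta/3)k\rceil$ and fix $0<\epsilon<1/r$. Theorem 4.3 and Lemma 4.4 there (in the arXiv numbering) give, for large $n$, a set $Z$ of bounded size and a family $\G\subseteq\mathcal P(Z)$ with two properties. First, all but $\epsilon\binom nk$ members $A\in\F$ satisfy $A\cap Z\in\G$. Second, for each $B\in\G$ and all but an $\epsilon$-fraction of the $l$-sets $E\subseteq[n]\setminus Z$, the set $B\cup E$ contains a member of $\F$.

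Let $B_1,\ldots,B_r\in\G$. Choose $r$ sets of size $l$ in $[n]\setminus Z$ with empty intersection and union of size at most $\lceil\frac{r}{r-1}l\rceil$, and permute $[n]\setminus Z$ at random. With positive probability, the resulting sets $E_i$ are such that each $B_i\cup E_i$ contains some $A_i\in\F$. The union of the $A_i$ has size at most $(\frac r{r-1}+\zeta)k$, and their intersection lies in $\bigcap_iB_i$. Hence $\G$ is $r$-wise $t$-intersecting. Theorem \ref{thm:main} now gives $|\F|\le M+\epsilon\binom nk$. As $t$ is fixed, $M\ge\binom{n-t}{k-t}\ge c\binom nk$, and the corollary follows.
\end{proof}

\section{Open problem}\label{sec:open}

For fixed $r\ge3$, our results leave two kinds of cases of Conjecture \ref{conj}. In the first, $n-k$ and $k-t$ are both of order $n$, and one of $s$ and $t$ is bounded. This contains the difficult range of the Erd\H{o}s Matching Conjecture. In the second, both $s$ and $t$ are $o(n)$. There the walks have vanishing drift, and consecutive Frankl families can be very close to each other, so the window of Lemma \ref{lem:local} is no longer bounded.

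\begin{problem}
Does Theorem \ref{thm:main} remain true without the assumption $\max\{s,t\}\ge\zeta n$?
\end{problem}

\end{document}
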